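\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator{\best}{best}

\title{EF1 Allocations of Indivisible Items Need Not Exist:\\ Approximate Envy-Freeness for Arbitrary Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Envy-freeness up to one item (EF1) can always be achieved for monotone goods, for monotone chores, for additive mixtures of the two, and for two agents with arbitrary valuations. Whether it can be achieved for any number of agents with arbitrary valuations has been open since the work of B\'erczi et al.\ in 2020.

We answer this question negatively and identify a relaxation of EF1 that can always be satisfied. Our results are as follows:
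\begin{itemize}
\item For every $n\geq 8$ and $m\geq n+2$, there is an instance with $n$ agents and $m$ items that has no EF1 allocation;
\item This remains true for supermodular valuations and, when $n\geq 9$, with only three distinct valuation functions;
\item Deciding whether an EF1 allocation exists is NP-complete for valuations given by circuits, and a deterministic algorithm needs exponentially many value queries to do so;
\item Epistemic EF1 allocations exist for arbitrary valuations and can be computed in polynomial time.
\end{itemize}
\end{abstract}

\section{Introduction}

Envy-freeness up to one item (EF1; \citealp{LMMS04,B11}) is the standard envy-based fairness requirement for indivisible items. In its general form, due to \citet{ACIW22}, it allows an agent to envy another agent only if the envy disappears when a single item is deleted from one of their two bundles. Much of its appeal comes from the fact that it can be satisfied under weak assumptions. It is enough that every agent can classify each item as a good, which never lowers the value of a bundle, or as a chore, which never raises it \citep{BSV21}.

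Many preferences admit no such classification. An item may be welcome in a small bundle and a burden in a large one, and tasks that are costly in isolation may be profitable together. For arbitrary valuation functions, \citet{BBB+20} proved that EF1 allocations exist when there are two agents, and they left the general case open. The problem is restated by \citet{BKPR24} and is the first open entry in the recent overview of \citet[Table~1]{SV26}.

A small example shows where the difficulty lies. Two additive agents share one item of value $1$ and one item of value $-1$. If each of them gets one item, the envy survives every single deletion. So, the two items must be bundled together. For non-additive valuations, bundling items can create new envy among the other agents, and it is not clear that such repairs ever come to an end.

A way of coping with non-monotonicity was found by \citet{ACIS25} for proportionality up to one good (PROP1). Their key idea is that, after trading bundles along a cycle, some agent holds the bundle she likes best, and such an agent can tolerate a change of one item regardless of its effect on her value. Repeating this step yields PROP1 allocations for non-negative subadditive valuations. An agent with her best bundle can also receive one more item without violating her own EF1 conditions. How far does this observation go for envy? Do EF1 allocations exist for arbitrary valuations? If not, can we recognize the instances that have them? Is there an envy-based guarantee that involves a single item and needs no assumption on the valuations? We answer these questions below.

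\paragraph{Our contribution.}
Our main result is that EF1 allocations need not exist. We first apply the observation above to instances in which no single item has positive value. With $n$ agents and $n+1$ items, an agent who holds her favorite item can absorb the surplus item, and this gives an EF1 allocation. We then design valuations for which two surplus items cannot be absorbed in any way. The smallest instance has eight agents and ten items. Its valuations fit in a nine-row table, and the proof is a short case analysis that needs no computer assistance. The construction extends to every $n\geq 8$ and $m\geq n+2$, and it can be realized with supermodular valuations. For $n\geq 9$, three distinct valuation functions suffice. These results are proved in Section~\ref{sec:existence}.

In Section~\ref{sec:hardness}, we show that lowering the value of a single bundle in our construction restores existence. Consequently, deciding whether an EF1 allocation exists is NP-complete and takes exponentially many value queries.

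Finally, in Section~\ref{sec:epistemic}, we develop the idea of \citet{ACIS25} into a polynomial-time algorithm for {\em epistemic} EF1. This notion asks that, for each agent, the items she does not receive can be divided among the others so that her EF1 conditions hold. The algorithm works for all valuation functions. Its main new ingredient is to set items aside {\em before} the agents compare the bundles, so that the comparison itself provides the required division.

Our counterexamples use both positive and negative values, and the agents are not identical. They do not settle the cases of non-negative valuations, of identical valuations, or of three to seven agents. We return to these in Section~\ref{sec:open}. The definitions we need are collected in Section~\ref{sec:prelim}.

\paragraph{Related work.}
EF1 allocations exist for monotone goods \citep{LMMS04}, for additive goods and chores \citep{ACIW22}, and for the doubly monotone valuations described in our first paragraph \citep{BSV21}. Beyond these classes, \citet{BBB+20} handle two arbitrary agents, valuations with range $\{0,1\}$, and identical valuations with range $\{0,-1\}$. \citet{BKPR24} handle non-identical valuations with range $\{0,-1\}$, identical three-valued valuations, and three agents with separable single-peaked valuations. \citet{SV26} cover all two-valued valuations, without normalization. We are not aware of an earlier unconstrained instance without an EF1 allocation.

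Weaker guarantees are known when the sign of the values is restricted. \citet{BV25} study approximate envy-freeness for non-negative subadditive valuations. \citet{BLV26} prove that envy-freeness up to one good {\em and} one chore can be achieved if all values are non-negative or all are non-positive. Non-existence is known for the more demanding notion of envy-freeness up to any item (EFX), both for non-monotone valuations \citep{BBB+20} and for monotone ones \citep{AMM+26}. The instances in those results do have EF1 allocations.

Epistemic envy-freeness was introduced by \citet{ABC+18}. Epistemic EFX allocations exist for additive valuations \citep{CGR+23} and, more generally, for monotone ones \citep{AR25}. The work closest to our algorithm is that of \citet{ACIS25}. From it, we take the alternation between cycle trades and item transfers, as well as the idea of measuring progress by the items that accumulate with unsatisfied agents. Top trading cycles go back to \citet{SS74}. \citet{BSV21} used them to find a recipient for the next chore, and the second phase of our algorithm uses them in the same way.

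\section{Preliminaries}\label{sec:prelim}

An {\em allocation instance} consists of the agents in $[n]=\{1,\dots,n\}$, a set $M$ of $m\geq 1$ items, and a {\em valuation function} $v_i:2^M\to\mathbb{R}$ with $v_i(\emptyset)=0$ for each agent $i$. Subsets of $M$ are called {\em bundles}. We write $v_i(o)$ for $v_i(\{o\})$. Unless stated otherwise, algorithms access the valuations through {\em value queries}, each of which returns $v_i(S)$ for one agent $i$ and one bundle $S$.

A valuation function $v_i$ is {\em supermodular} if the cost function $-v_i$ is submodular. Equivalently, for every bundle $S$ and every two distinct items $x,y\notin S$,
\begin{align}\label{eq:supermodular}
v_i(S\cup\{x,y\})-v_i(S\cup\{x\})-v_i(S\cup\{y\})+v_i(S)\geq 0.
\end{align}

A {\em partial allocation} is a tuple $A=(A_1,\dots,A_n)$ of pairwise disjoint, possibly empty, bundles. It is an {\em allocation} if their union is $M$. For disjoint bundles $S$ and $B$, we write $S\prec_i B$ if all of the following hold:
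\begin{align*}
v_i(S)&<v_i(B),\\
v_i(S\setminus\{o\})&<v_i(B) &&\text{for every } o\in S,\\
v_i(S)&<v_i(B\setminus\{o\}) &&\text{for every } o\in B.
\end{align*}
Agent $i$ {\em strongly envies} agent $j\neq i$ in allocation $A$ if $A_i\prec_i A_j$. An allocation is {\em EF1} if no agent strongly envies another. This is the definition of \citet{ACIW22} and \citet{BBB+20}, in which the deleted item may come from either bundle.

A bundle $S$ is {\em acceptable} to agent $i$ if $M\setminus S$ can be partitioned into $n-1$ possibly empty bundles so that $S\prec_i B$ holds for none of these bundles $B$. An allocation $A$ is {\em epistemic EF1} if $A_i$ is acceptable to agent $i$ for every $i\in[n]$. Every EF1 allocation is epistemic EF1. Whether a bundle is acceptable to an agent does not depend on how the other items are actually allocated.

We say that $v_i$ {\em refines} the valuation function $w_i$ if $w_i(S)<w_i(B)$ implies $v_i(S)<v_i(B)$ for all bundles $S$ and $B$. The next claim lets us derive many counterexamples from one.

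\begin{claim}\label{claim:transfer}
Consider an instance with item set $M$ and valuations $w_1,\dots,w_n$ that has no EF1 allocation. There is still no EF1 allocation after either of the following modifications:
\begin{enumerate}
\item[(a)] each $w_i$ is replaced by a valuation function that refines it;
\item[(b)] new items are added, and each agent $i$ values a bundle $S$ at $w_i(S\cap M)$.
\end{enumerate}
Furthermore, modification (b) preserves supermodularity.
\end{claim}

\begin{proof}
Strong envy is a conjunction of strict inequalities, which gives (a). For (b), take an allocation $A$ of the larger item set. There are agents $i$ and $j$ with $A_i\cap M\prec_i A_j\cap M$. Deleting a new item changes no value, and so $A_i\prec_i A_j$. Finally, the left-hand side of (\ref{eq:supermodular}) is zero if $x$ or $y$ is new. Otherwise, it equals the corresponding expression for $S\cap M$.
\end{proof}

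\section{Do EF1 allocations always exist?}\label{sec:existence}

We begin with a simple positive statement, which explains the shape of our construction. It combines the usual analysis of Round-Robin with the fact that an agent who holds her best bundle can absorb one item.

\begin{theorem}\label{thm:one-surplus}
An instance with $m\leq n+1$ items in which $v_i(o)\leq 0$ for every agent $i$ and item $o$ has an EF1 allocation.
\end{theorem}

\begin{proof}
Let the agents $1,\dots,n$, in this order, each pick a remaining item of maximum singleton value, as long as items remain. If an item $g$ is left over, give it to agent $1$.

There is no strong envy between two agents who hold at most one item each. Indeed, each of them reaches the value $0$ by deleting at most one item, and she values the other bundle at no more than $0$. It remains to consider the case $A_1=\{a,g\}$, where $a$ is the first pick. For every agent $i\neq 1$, we have $v_1(a)\geq v_1(A_i)$ by the choice of $a$. We also have $v_i(A_i)\geq v_i(g)$, since $g$ was available to agent $i$. So, neither of the agents $1$ and $i$ strongly envies the other.
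\end{proof}

With two surplus items, the same approach would let a second agent add an item to her favorite remaining item. We defeat this by making the resulting pair her worst bundle, while the first pair is very valuable. The natural repair is to add to the bad pair an item that makes it valuable, since an agent who considers the pair bad cannot strongly envy the resulting triple. We defeat this too, by letting the agents disagree about which pairs are bad. This leads to our main result.

\begin{theorem}\label{thm:main}
For every $n\geq 8$ and $m\geq n+2$, there is an allocation instance with $n$ agents and $m$ items that has no EF1 allocation. For $n\geq 9$, three distinct valuation functions suffice.
\end{theorem}

\begin{proof}
By Claim~\ref{claim:transfer}(b), we may assume that $m=n+2$. Let $M=T\cup\{c\}$, where $T$ is a set of $n+1$ items, called {\em tokens}, and $c$ is a special item. Each agent $i$ has a {\em favorite token} $t_i\in T$. We choose the favorites so that the following condition holds.
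\begin{quote}
$(*)$ For every set $Y$ of two tokens and every agent $j$, there are two agents different from $j$ who have the same favorite token, and this token is not in $Y$.
\end{quote}
For $n=8$, pick four tokens and make each of them the favorite of two agents. At least two of the four tokens are outside $Y$, and at least one of these two is not the favorite of agent $j$. So, $(*)$ holds. For $n\geq 9$, use only three tokens as favorites, each for at least three agents. One of the three is outside $Y$, and it is the favorite of at least two agents different from $j$. So, $(*)$ holds again.

Agent $i$ has the valuation function $w_i$ of Table~\ref{tab:main}. Every bundle appears in exactly one row. The function $w_i$ depends on $i$ only through $t_i$, and hence there are three distinct valuation functions when $n\geq 9$.

\begin{table}[ht]
\centering
\begin{tabular}{l|r}
bundle $S$ & $w_i(S)$\\\hline
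two tokens, one of which is $t_i$ & $-7$\\
one token, different from $t_i$ & $-6$\\
two tokens, both different from $t_i$ & $-5$\\
$\{t_i\}$ & $-4$\\
three tokens & $-3$\\
$\{c\}$ & $-2$\\
at least four and at most $n$ tokens & $-1$\\
$\emptyset$ & $0$\\
all $n+1$ tokens, or $c$ together with at least one token & $1$
\end{tabular}
\caption{The valuation function of agent $i$ in the proof of Theorem~\ref{thm:main}. A bundle contains $c$ only where this is stated.}
\label{tab:main}
\end{table}

The next two lemmas together cover all allocations.

\begin{lemma}\label{lem:empty}
No allocation with an empty bundle is EF1.
\end{lemma}

\begin{proof}
Assume that $A$ is EF1 and has an empty bundle. Every non-empty proper subset of $T$ has negative value. Hence, $S\prec_i\emptyset$ for every agent $i$ and every $S\subseteq T$ with $2\leq|S|\leq n$. It follows that each bundle of $A$ that does not contain $c$ is empty, is a single token, or is $T$. Let $j$ be the agent who holds $c$, and write $A_j=\{c\}\cup X$ with $X\subseteq T$.

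{\em Case 1: some bundle equals $T$.} Then $A_j=\{c\}$. Both $w_j(c)=-2$ and $w_j(\emptyset)=0$ are smaller than $w_j(T)=1$. Also, $w_j(T\setminus\{o\})=-1>-2$ for every $o\in T$. So, $A_j\prec_j T$.

{\em Case 2: $X=T$.} Then $A_j=M$. The bundle $M$ and all bundles $M\setminus\{o\}$ have value $1$. Every other agent has the empty bundle and strongly envies agent $j$.

{\em Case 3: no bundle equals $T$, and $X\neq T$.} Each token of the non-empty set $T\setminus X$ forms a bundle by itself. One agent holds $c$ and another holds nothing, so $|T\setminus X|\leq n-2$. Thus, $3\leq |X|\leq n$. Let $i$ be an agent who holds a single token; then $w_i(A_i)\leq -4$. Both $A_i$ and $\emptyset$ are worth less than $w_i(A_j)=1$. Deleting $c$ from $A_j$ leaves the value $w_i(X)\geq -3$, and deleting a token leaves the value $1$. So, $A_i\prec_i A_j$.

Each case contradicts the assumption that $A$ is EF1.
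\end{proof}

\begin{lemma}\label{lem:nonempty}
No allocation in which all bundles are non-empty is EF1.
\end{lemma}

\begin{proof}
Let $A$ be such an allocation. Since there are $n+2$ items, $A$ consists either of one triple and $n-1$ singletons, or of two pairs and $n-2$ singletons. Let $j$ be the agent who holds $c$.

{\em Case 1: $A_j=\{c\}$.} Some agent $i$ holds two or three tokens. Her value is at most $-3$, and it remains at most $-3$ after any one of her items is deleted. Since $w_i(c)=-2$ and $w_i(\emptyset)=0$, we have $A_i\prec_i A_j$.

{\em Case 2: $A_j=\{c,x\}$ for a token $x$.} Some agent $i$ holds a pair $Y$ of tokens, and every token outside $Y\cup\{x\}$ forms a bundle by itself.

First, assume that $t_i\notin Y\cup\{x\}$. Then $\{t_i\}$ is the bundle of another agent. We have $w_i(Y)=-5$, and deleting an item from $Y$ leaves the value $-6$. Since $w_i(t_i)=-4$ and $w_i(\emptyset)=0$, we get $Y\prec_i\{t_i\}$.

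Now, assume that $t_i\in Y\cup\{x\}$. If $t_i\in Y$, then $w_i(Y)=-7$ and $w_i(x)=-6$. If $t_i=x$, then $w_i(Y)=-5$ and $w_i(x)=-4$. In both situations, $w_i(Y)$ is smaller than $w_i(x)$ and smaller than $w_i(c)=-2$. Furthermore, $Y$ and its two singleton subsets have negative values, whereas $w_i(A_j)=1$. So, $Y\prec_i A_j$.

{\em Case 3: $A_j=\{c\}\cup Y$ for a pair $Y$ of tokens.} Every agent other than $j$ holds a single token. By $(*)$, two of these agents have the same favorite token, which is outside $Y$. At most one of the two holds it. Hence, there is an agent $i\neq j$ with $w_i(A_i)=-6$ and $w_i(Y)=-5$. Both $A_i$ and $\emptyset$ are worth less than $w_i(A_j)=1$. Deleting $c$ from $A_j$ leaves the value $-5$, and deleting a token leaves the value $1$. So, $A_i\prec_i A_j$.
\end{proof}

Theorem~\ref{thm:main} follows from Lemmas~\ref{lem:empty} and~\ref{lem:nonempty}.
\end{proof}

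All single items in Table~\ref{tab:main} have negative value. So, the bound on the number of items in Theorem~\ref{thm:one-surplus} cannot be raised for any $n\geq 8$.

One might hope that non-existence requires valuations with no economic structure. The next statement shows that it already occurs when all items are complements.

\begin{theorem}\label{thm:supermodular}
Theorem~\ref{thm:main} holds even if all valuation functions are required to be supermodular.
\end{theorem}

\begin{proof}
By Claim~\ref{claim:transfer}, it suffices to find a supermodular function $v_i$ that refines $w_i$ and depends on $i$ only through $t_i$. Let $L=3(n-1)^2$ and $q(k)=3(k-1)(k-2)-L$. For $X\subseteq T$, define
\begin{align*}
p_i(X)=\begin{cases}
L-6 & \text{if } X=\emptyset,\\
w_i(X)+7 & \text{if } |X|\in\{1,2\},\\
0 & \text{if } |X|\geq 3,
\end{cases}
\end{align*}
and set
\begin{align*}
v_i(X)=q(|X|)+p_i(X), \qquad v_i(X\cup\{c\})=7-L+2L\cdot|X|.
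\end{align*}

We first check that $v_i$ refines $w_i$. On the first six rows of Table~\ref{tab:main}, the function $v_i$ takes the values
\begin{align*}
-L,\quad 1-L,\quad 2-L,\quad 3-L,\quad 6-L,\quad 7-L,
\end{align*}
in this order. On the seventh row, its values lie between $q(4)=18-L$ and $q(n)=-3(n-1)<0$. Next, $v_i(\emptyset)=q(0)+L-6=0$. On the last row, its values are positive, since $v_i(T)=3(n-1)$ and $v_i(X\cup\{c\})\geq L+7$ for $X\neq\emptyset$.

We now verify inequality (\ref{eq:supermodular}). If $c\in S$, its left-hand side is zero, because $v_i(X\cup\{c\})$ is affine in $|X|$. If $c\in\{x,y\}$, say $y=c$, the left-hand side equals
\begin{align*}
2L-\left(v_i(S\cup\{x\})-v_i(S)\right).
\end{align*}
This is non-negative, because all subsets of $T$ have values in $[-L,L]$. Finally, let $S\cup\{x,y\}\subseteq T$ and $k=|S|$. The function $q$ contributes $q(k+2)-2q(k+1)+q(k)=6$. The function $p_i$ is non-negative and is at most $3$ on non-empty sets, so it contributes at least $-6$. This proves (\ref{eq:supermodular}).
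\end{proof}

\section{Can the existence of EF1 allocations be decided efficiently?}\label{sec:hardness}

Theorem~\ref{thm:main} makes the existence of an EF1 allocation a non-trivial decision problem. Our construction also shows that this problem is hard.

\begin{theorem}\label{thm:hardness}
Deciding whether an instance has an EF1 allocation is NP-complete when the valuations are integer-valued and given by Boolean circuits. Furthermore, for every odd $m\geq 11$, any deterministic algorithm that solves this problem with value queries makes at least $2^{m-1}/m$ queries on some instance with $m$ items and $m-2$ agents.
\end{theorem}

\begin{proof}
Let $k\geq 5$, and take the instance of Table~\ref{tab:main} with $n=2k-1$ agents. It has $2k$ tokens and $m=2k+1$ items. For a family $\mathcal{F}$ of $k$-element subsets of $T$, let $I(\mathcal{F})$ be the instance obtained by changing the value of each set in $\mathcal{F}$ to $-7$ for all agents. No other value is changed.

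\begin{claim}\label{claim:family}
The instance $I(\mathcal{F})$ has an EF1 allocation if and only if $\mathcal{F}\neq\emptyset$.
\end{claim}

\begin{proof}
The instance $I(\emptyset)$ has no EF1 allocation by Lemmas~\ref{lem:empty} and~\ref{lem:nonempty}. If $X\in\mathcal{F}$, give $X\cup\{c\}$ to agent $1$, and give the other $k\leq n-1$ tokens to distinct other agents. Agent $1$ has the highest possible value and envies nobody. Every other agent has value at least $-6$, so her envy towards agent $1$ disappears when $c$ is deleted. The agents other than $1$ hold at most one item each. As in the proof of Theorem~\ref{thm:one-surplus}, there is no strong envy among them.
\end{proof}

The problem is in NP, since checking an allocation takes polynomially many circuit evaluations. For hardness, consider a Boolean formula with $k\geq 5$ variables, and identify the $2k$ tokens with their literals. Let $\mathcal{F}$ consist of the sets that contain exactly one literal of each variable and describe a satisfying assignment. Circuits for the valuations of $I(\mathcal{F})$ can be built in polynomial time. By Claim~\ref{claim:family}, this instance has an EF1 allocation exactly when the formula is satisfiable.

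For the query bound, run a correct deterministic algorithm on $I(\emptyset)$. Suppose that some $k$-element set $X\subseteq T$ is not queried for any agent. Then the algorithm behaves identically on $I(\{X\})$ and, by Claim~\ref{claim:family}, errs on one of the two instances. Hence, it makes at least $\binom{2k}{k}\geq 2^{2k}/(2k+1)=2^{m-1}/m$ queries.
\end{proof}

\section{Computing epistemic EF1 allocations for arbitrary valuations}\label{sec:epistemic}

In Section~\ref{sec:existence}, an agent who absorbed an item could harm the others by making her bundle too attractive. This cannot happen under epistemic EF1, where an acceptable bundle stays acceptable as long as it is not modified. We exploit this to prove our algorithmic result.

\begin{theorem}\label{thm:epistemic}
Every allocation instance has an epistemic EF1 allocation. Such an allocation can be computed in polynomial time with $O(n^3m)$ value queries.
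\end{theorem}

\begin{proof}
The case $n=1$ is trivial, so let $n\geq 2$. Our only source of acceptable bundles is the next lemma.

\begin{lemma}\label{lem:acceptable}
Let $C$ be a partial allocation, let $G$ be its set of unallocated items, and let $k\in\argmax_{j\in[n]}v_i(C_j)$ for an agent $i$.
\begin{enumerate}
\item[(a)] If $|G|\leq n-1$, then $C_k$ is acceptable to agent $i$.
\item[(b)] If $G=\{g\}$, then $C_k\cup\{g\}$ is acceptable to agent $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), add the items of $G$ to the $n-1$ bundles $C_j$ with $j\neq k$, at most one item to each. This gives a partition of $M\setminus C_k$. Each part is worth at most $v_i(C_k)$ once its added item, if any, is deleted. For (b), the bundles $C_j$ with $j\neq k$ partition $M\setminus(C_k\cup\{g\})$. Agent $i$ envies none of them once $g$ is deleted from her own bundle.
\end{proof}

We use Algorithm~\ref{alg:epistemic}. Its subroutine $\best(\cdot)$ takes a partial allocation $C$ and returns indices $e=(e_1,\dots,e_n)$ with $e_i\in\argmax_{j\in[n]}v_i(C_j)$. A {\em cycle} of $e$ is a directed cycle in the graph with the edges $(i,e_i)$. We allow cycles of length one, and we identify a cycle with its set of agents.

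The algorithm maintains an allocation $A$, a distinguished agent $d$, called the {\em keeper}, and a set $W$ of {\em waiting} agents. In the first phase (lines 2--20), items flow towards the keeper. The second phase (lines 21--26) is needed only if the empty bundle turns out to be acceptable to everybody. In that phase, items flow away from the keeper.

\begin{algorithm}[ht]
\caption{Computing an epistemic EF1 allocation}\label{alg:epistemic}
\begin{algorithmic}[1]
\REQUIRE An instance with $n\geq 2$ agents, item set $M$, and arbitrary valuations
\ENSURE An epistemic EF1 allocation $A$
\STATE $A\gets(M,\emptyset,\dots,\emptyset)$; $d\gets 1$; $W\gets[n]\setminus\{1\}$
\LOOP
\STATE $H\gets\{j\in[n]\setminus\{d\}:A_j\neq\emptyset\}$
\STATE $C\gets A$; remove an arbitrary item $g_j$ from $C_j$ for each $j\in H$; $e\gets\best(C)$
\IF{$e_d=d$}
\STATE {\bf if} $W=\emptyset$ {\bf then return} $A$
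\STATE $d\gets$ an arbitrary agent in $W$; $W\gets W\setminus\{d\}$
\ELSIF{$e_d\notin H$}
\STATE {\bf if} $H\cup W=\emptyset$ {\bf then} leave the loop
\STATE $j\gets$ an arbitrary agent in $H\cup W$
\STATE $A_j\gets A_j\cup A_d$; $A_d\gets\emptyset$; $d\gets j$; $W\gets W\setminus\{j\}$
\ELSIF{some $i\in H$ has $e_i\notin H\cup\{d\}$}
\STATE $A_d\gets A_d\cup A_i$; $A_i\gets\emptyset$
\ELSE
\STATE $K\gets$ a cycle of $e$ contained in $H\cup\{d\}$
\STATE $A_i\gets C_{e_i}$ for every $i\in K$
\STATE {\bf if} $d\in K$ {\bf then} $d\gets$ the agent $i\in K$ with $e_i=d$
\STATE $A_d\gets A_d\cup\{g_j:j\in K\cap H\}$
\ENDIF
\ENDLOOP
\WHILE{$A_d\neq\emptyset$}
\STATE remove an arbitrary item $g$ from $A_d$; $C\gets A$; $e\gets\best(C)$
\STATE $K\gets$ a cycle of $e$; $A_i\gets C_{e_i}$ for every $i\in K$
\STATE add $g$ to the bundle of an arbitrary agent in $K$
\STATE {\bf if} $d\in K$ {\bf then return} $A$
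\ENDWHILE
\RETURN $A$
\end{algorithmic}
\end{algorithm}

We measure the progress of the first phase by the non-negative integer
\begin{align*}
\Phi=(m+1)\cdot|W|+m-|A_d|.
\end{align*}

\begin{lemma}\label{lem:first-phase}
At the beginning of each iteration of the first phase, $A$ is an allocation, $d\notin W$, the agents in $W$ have empty bundles, and every agent outside $W\cup\{d\}$ has a bundle that is acceptable to her. Every iteration that does not end the phase strictly decreases $\Phi$.
\end{lemma}

\begin{proof}
The invariants hold after line 1. Assume that they hold at the beginning of an iteration; in particular, $H\cap W=\emptyset$. The partial allocation $C$ of line 4 leaves $|H|\leq n-1$ items unallocated. By Lemma~\ref{lem:acceptable}(a), the bundle $C_{e_i}$ is acceptable to agent $i$ for every $i\in[n]$. Moreover, $C_d=A_d$, and $C_j=\emptyset$ for every $j\notin H\cup\{d\}$. The potential $\Phi$ strictly decreases whenever $W$ shrinks, because $m-|A_d|$ lies between $0$ and $m$. We consider the four branches in turn, assuming that the phase does not end.

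{\em Case 1: line 7 is executed.} The old keeper retains the bundle $A_d=C_{e_d}$, which is acceptable to her. No bundle changes, and $W$ shrinks.

{\em Case 2: lines 10--11 are executed.} Here, $C_{e_d}=\emptyset$, so the empty bundle is acceptable to the old keeper. The only other agent whose bundle may change is the new keeper $j$. If $j\in W$, then $W$ shrinks. If $j\in H$, then $W$ is unchanged, and the new keeper has strictly more items than the old keeper had.

{\em Case 3: line 13 is executed.} Here, $C_{e_i}=\emptyset$, so the empty bundle is acceptable to agent $i$. The set $W$ is unchanged, and the keeper gains at least one item since $i\in H$.

{\em Case 4: lines 15--18 are executed.} In this branch, $e$ maps the non-empty set $H\cup\{d\}$ into itself, so the cycle $K$ exists. Since $e_d\neq d$, we have $K\cap H\neq\emptyset$. Line 16 permutes the bundles $C_j$ with $j\in K$ among the agents of $K$, and each of these agents gets an acceptable bundle. Every agent $j\notin K$ retains her full bundle $A_j$. So, the items that are unallocated after line 16 are exactly the items $g_j$ with $j\in K\cap H$. After line 17, the keeper is the agent who now holds the old keeper's bundle, and line 18 gives her all the unallocated items. Thus, the invariants hold again, $W$ is unchanged, and the keeper's bundle has grown.

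In each case, the invariants are preserved and $\Phi$ strictly decreases.
\end{proof}

Initially, $\Phi=(m+1)(n-1)$. So, the first phase ends after at most $(m+1)(n-1)+1$ iterations. If it ends in line 6, then $W=\emptyset$ and the keeper holds the acceptable bundle $C_{e_d}$. By Lemma~\ref{lem:first-phase}, the returned allocation is epistemic EF1. The next lemma handles the remaining possibility.

\begin{lemma}\label{lem:second-phase}
If the first phase ends in line 9, the algorithm returns an epistemic EF1 allocation after at most $m$ iterations of the second phase.
\end{lemma}

\begin{proof}
When the first phase ends in line 9, we have $C_{e_d}=\emptyset$. So, the empty bundle is acceptable to agent $d$, who remains the keeper from then on. Since $W=\emptyset$, every other agent has an acceptable bundle by Lemma~\ref{lem:first-phase}. We show that the second phase preserves this property.

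In line 22, the partial allocation $C$ leaves only item $g$ unallocated. The cycle $K$ of line 23 exists because $e$ maps $[n]$ into itself. After line 24, $A$ is again an allocation, and each agent $i\in K$ holds $C_{e_i}$ or $C_{e_i}\cup\{g\}$. Both are acceptable to her, by Lemma~\ref{lem:acceptable} and since $n\geq 2$. The bundles of the agents outside $K\cup\{d\}$ have not changed.

If $d\in K$, all agents have acceptable bundles, and the algorithm stops in line 25. Otherwise, the keeper has lost one item. After at most $m$ such iterations, her bundle is empty and hence acceptable to her, and the algorithm stops in line 27.
\end{proof}

The two phases have $O(nm)$ iterations in total. Each iteration takes polynomial time and makes one call to $\best(\cdot)$, which needs $n^2$ value queries. This proves Theorem~\ref{thm:epistemic}.
\end{proof}

\section{Conclusion and open problems}\label{sec:open}

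We have shown that EF1 cannot be guaranteed for arbitrary valuations, or even for supermodular ones, whereas its epistemic relaxation can always be achieved efficiently. Several questions about the boundary of existence remain. First, what is the smallest number of agents for which EF1 can fail? By the two-agent theorem of \citet{BBB+20} and Theorem~\ref{thm:main}, it lies between three and eight. Second, do EF1 allocations exist for non-negative valuations, that is, for the satiating goods of \citet{ACIS25}? The proof of Lemma~\ref{lem:empty} relies on envy towards the empty bundle, so a counterexample would need a further idea. Third, do they exist when there are only one or two distinct valuation functions, or when the valuations are submodular but not monotone? Finally, can EF1 be guaranteed for all valuations that take only three values? Two values always allow it \citep{SV26}, while Table~\ref{tab:main} uses nine.

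\begin{thebibliography}{99}

\bibitem[Akrami et~al.(2026)]{AMM+26}
H.~Akrami, S.~Mackenzie, A.~Mayorov, K.~Mehlhorn, S.~Srinivas, M.~Suzuki, and C.~Weidenbach.
EFX need not exist. arXiv:2604.18216, 2026.

\bibitem[Akrami and Rathi(2025)]{AR25}
H.~Akrami and N.~Rathi.
Epistemic EFX allocations exist for monotone valuations. In {\em AAAI}, 2025. arXiv:2405.14463.

\bibitem[Andersen et~al.(2025)]{ACIS25}
M.~J. Andersen, I.~Caragiannis, A.~B. Ipsen, and A.~S{\o}ltoft.
Computing approximately proportional allocations of indivisible goods: Beyond additive and monotone valuations. arXiv preprint, August 2025.

\bibitem[Aziz et~al.(2018)]{ABC+18}
H.~Aziz, S.~Bouveret, I.~Caragiannis, I.~Giagkousi, and J.~Lang.
Knowledge, fairness, and social constraints. In {\em AAAI}, 2018.

\bibitem[Aziz et~al.(2022)]{ACIW22}
H.~Aziz, I.~Caragiannis, A.~Igarashi, and T.~Walsh.
Fair allocation of indivisible goods and chores. {\em Autonomous Agents and Multi-Agent Systems}, 36(1), 2022.

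\bibitem[Barman and Verma(2025)]{BV25}
S.~Barman and P.~Verma.
Fair division beyond monotone valuations with applications to equitable graph partitioning. arXiv:2501.14609, 2025.

\bibitem[B\'erczi et~al.(2020)]{BBB+20}
K.~B\'erczi, E.~R. B\'erczi-Kov\'acs, E.~Boros, F.~T. Gedefa, N.~Kamiyama, T.~Kavitha, Y.~Kobayashi, and K.~Makino.
Envy-free relaxations for goods, chores, and mixed items. arXiv:2006.04428, 2020. Journal version in {\em Theoretical Computer Science}, 2024.

\bibitem[Bhaskar et~al.(2024)]{BKPR24}
U.~Bhaskar, G.~Kumar, Y.~Pandit, and Rakshitha.
EF1 allocations for identical trilean and separable single-peaked valuations. arXiv:2411.19881, 2024.

\bibitem[Bhaskar et~al.(2021)]{BSV21}
U.~Bhaskar, A.~R. Sricharan, and R.~Vaish.
On approximate envy-freeness for indivisible chores and mixed resources. In {\em APPROX/RANDOM}, 2021.

\bibitem[Bil\`o et~al.(2026)]{BLV26}
V.~Bil\`o, M.~Loebl, and C.~Vinci.
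Approximately envy-free and equitable allocations of indivisible items for non-monotone valuations. In {\em AAAI}, 2026. arXiv:2503.05695.

\bibitem[Budish(2011)]{B11}
E.~Budish.
The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes. {\em Journal of Political Economy}, 119(6):1061--1103, 2011.

\bibitem[Caragiannis et~al.(2023)]{CGR+23}
I.~Caragiannis, J.~Garg, N.~Rathi, E.~Sharma, and G.~Varricchio.
New fairness concepts for allocating indivisible items. In {\em IJCAI}, 2023. arXiv:2206.01710.

\bibitem[Lipton et~al.(2004)]{LMMS04}
R.~J. Lipton, E.~Markakis, E.~Mossel, and A.~Saberi.
On approximately fair allocations of indivisible goods. In {\em EC}, pages 125--131, 2004.

\bibitem[Shah and Verma(2026)]{SV26}
N.~Shah and P.~Verma.
Fair division under Boolean valuations: Beyond normalization. arXiv:2608.29497, 2026.

\bibitem[Shapley and Scarf(1974)]{SS74}
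L.~Shapley and H.~Scarf.
On cores and indivisibility. {\em Journal of Mathematical Economics}, 1(1):23--37, 1974.

\end{thebibliography}

\end{document}
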